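\documentclass[11pt, reqno, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fine}{\mathrm{fine}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Homeomorphisms of bounded fine or approximate distortion are quasiconformal}
\author{Claude}
\date{Autonomous unpublished manuscript}

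\begin{abstract}
We prove that a homeomorphism in $\R^n$, $n\ge 2$, is quasiconformal if its fine linear distortion or its fine volume distortion is bounded, and we obtain Sobolev regularity when the distortion is finite and locally integrable. This answers in every dimension a question of Lahti, who settled the case of the volume distortion in the plane. We also show that in the metric definition of quasiconformality one may discard, at each point, an arbitrary set of density zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$ be open, $n\ge 2$, and let $f\colon\Om\to\R^n$ be a homeomorphism onto its image. For $x\in U\subset\Om$ and small $r>0$, put
\begin{align*}
L_{f,U}(x,r)&:=\sup\{|f(z)-f(x)|\colon z\in U,\ |z-x|\le r\},\\
l_{f,U}(x,r)&:=\inf\{|f(z)-f(x)|\colon z\in U,\ |z-x|\ge r\},
\end{align*}
and
\[
H_{f,U}(x,r):=\frac{L_{f,U}(x,r)}{l_{f,U}(x,r)},\qquad
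K_{f,U}(x,r):=\left(\frac{(\diam f(B(x,r)\cap U))^n}{|f(B(x,r))|}\right)^{1/(n-1)}.
\]
For $U=\Om$, the upper limits as $r\to0$ are the linear distortion $H_f(x)$ and the volume distortion $K_f(x)$. By a theorem of Gehring \cite{Ge1,Ge2}, $f$ is quasiconformal if $H_f$ is essentially bounded and is finite outside a set of $\sigma$-finite $\HH$-measure. The upper limit can be replaced by a lower limit \cite{HK,KK}, and balls by other open sets \cite{Nt}. Integrable distortion still gives Sobolev regularity \cite{KM,KR,Wi}. All of these results assume control of the entire image of suitable neighborhoods of $x$.

Lahti \cite{L1,L2} proposed to ignore a small part of each neighborhood, and defined
\[
H_f^{\fine}(x):=\inf_U\limsup_{r\to0}H_{f,U}(x,r),\qquad
K_f^{\fine}(x):=\inf_U\limsup_{r\to0}K_{f,U}(x,r),
\]
where $U$ runs over the $1$-finely open sets containing $x$; see Section \ref{sec:def}, and see \cite{L0} for another relaxed distortion. If $U$ runs over all sets that contain $x$ and have density $1$ at $x$, we get the \emph{approximate} distortions, which satisfy
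\[
H_f^{\ap}\le H_f^{\fine}\le H_f\quad\text{and}\quad K_f^{\ap}\le K_f^{\fine}\le K_f.
\]

In \cite{L1} it is asked whether conditions on $K_f^{\fine}$ force a homeomorphism to be Sobolev or quasiconformal, and this is proved for $n=2$. In \cite{L2} it is shown that for a BV mapping, $H^{\fine}_f$ is finite $|Df|$-almost exactly where $\tfrac{dDf}{d|Df|}$ has full rank. To our knowledge, the question has remained open for $K_f^{\fine}$ when $n\ge3$, and for $H_f^{\fine}$ without an a priori BV bound. We answer it for both quantities.

\begin{theorem}\label{thm:fine}
Let $f\colon\Om\to\R^n$ be a homeomorphism, $n\ge2$, and let $D_f:=\min\{H_f^{\fine},K_f^{\ap}\}$. Let $1\le p\le n$ and $q:=p(n-1)/(n-p)$, with $q=\infty$ if $p=n$. Suppose that $D_f<\infty$ outside a set of $\sigma$-finite $\HH$-measure, and that $D_f\le h$ a.e. for some $h\in L^q_{\loc}(\Om)$. Then $f\in W^{1,p}_{\loc}(\Om;\R^n)$. If $h$ is a constant, then $f$ is quasiconformal.
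\end{theorem}

For bounded linear distortion, even sets of density zero may be discarded.

\begin{theorem}\label{thm:ap}
Let $f\colon\Om\to\R^n$ be a homeomorphism, $n\ge2$. Suppose that $H_f^{\ap}<\infty$ outside a countable union of compact sets of finite $\HH$-measure, and that $H_f^{\ap}\le H_0<\infty$ a.e. Then $f$ is $H_0^{n-1}$-quasiconformal.
\end{theorem}

The part of Theorem \ref{thm:fine} that concerns $K_f^{\ap}$ has a short proof. The difficulty with $H_f^{\fine}$ is that it gives no direct lower bound for the volume of $f(B(x,r))$, and that many distant balls may be mapped into the same small ball. Our starting point is an idea from the treatment of the Cantor part in \cite{L2}. If $f$ makes a transition within a thin layer, then by the pigeonhole principle many points of the layer have nearly the same image. Since they must lie in a discarded set, the layer has small capacity. In \cite{L2} this is applied to blowups of a BV function. We turn it into the estimate \eqref{eq:small fiber}, which needs no regularity, and sum this estimate over all scales.

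The distortion $H_f^{\ap}$ does not detect thin layers, so Theorem \ref{thm:ap} needs a topological argument instead. It combines a blowup with the Baire category method familiar from the Looman--Menshov theorem \cite{Sa}. We do not treat lower limits, nor integrable $H_f^{\ap}$.

\section{Notation and definitions}\label{sec:def}

\subsection{Basic notation}
We write $B(x,r)$ for open balls, $S(x,r)$ for spheres, and $|S|$ for the Lebesgue outer measure of a set $S$. A set $U$ has density $1$ at $x$ if $|B(x,r)\setminus U|=o(r^n)$. The operator norm of a matrix is $\|\cdot\|$. A \emph{dyadic} number is an integer power of $2$. Unless otherwise stated, $C$ denotes constants depending only on $n$. The $5r$-covering theorem and the basic facts on Lipschitz and Sobolev functions that we use can be found in \cite{EG}.

By a homeomorphism we mean a continuous injection $f\colon\Om\to\R^n$; it is an open mapping by the invariance of domain. The limit
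\[
J_f(x):=\lim_{r\to0}\frac{|f(B(x,r))|}{|B(x,r)|}
\]
exists a.e. and is the density of the absolutely continuous part of the measure $S\mapsto|f(S)|$. Thus $J_f\in L^1_{\loc}(\Om)$.

\subsection{Content, capacity and the fine topology}
The Hausdorff content $\HH_\infty(S)$ is the infimum of $\sum_i(\diam S_i)^{n-1}$ over all countable covers $\{S_i\}$ of $S$. Projecting onto a hyperplane, we see that
\begin{equation}\label{eq:ball content}
\HH_\infty(B(x,r))\ge r^{n-1}.
\end{equation}
The capacity $\capa_1(S)$ is the infimum of $\|u\|_{W^{1,1}(\R^n)}$ over the functions $u$ that are at least $1$ near $S$. A set $U$ is \emph{$1$-finely open} if $\capa_1(B(x,r)\setminus U)=o(r^{n-1})$ as $r\to0$, for each $x\in U$.

\subsection{Quasiconformal mappings}
A homeomorphism is \emph{$K$-quasiconformal} if it belongs to $W^{1,n}_{\loc}$ and $\|\nabla f\|^n\le K|\det\nabla f|$ a.e. We use the following classical results.

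\begin{enumerate}
\item[(Q1)] A homeomorphism in $W^{1,n}_{\loc}$ is differentiable a.e. \cite{V1}.
\item[(Q2)] A homeomorphism is quasiconformal if the upper limit, as $r\to0$, of $\max_{S(x,r)}|f-f(x)|/\min_{S(x,r)}|f-f(x)|$ is a bounded function of $x$ \cite[Theorem 34.1]{V2}.
\item[(Q3)] A homeomorphism that is $K$-quasiconformal outside a relatively closed set of finite $\HH$-measure is quasiconformal \cite[Theorem 35.1]{V2}.
\item[(Q4)] A uniformly bounded sequence of $K$-quasiconformal mappings of a ball has a locally uniformly convergent subsequence, and the limit is constant or injective \cite[Sections 19--21]{V2}.
\item[(Q5)] Let $M$ denote the $n$-modulus of a path family. Then $M(\Gamma)\le KM(f\Gamma)$ for $K$-quasiconformal $f$. The paths crossing a spherical ring with radii $t<T$ have modulus $C(\log(T/t))^{1-n}$. If two disjoint sets both meet $S(z,r)$ for all $a<r<b$, then the paths joining them in $B(z,b)$ have modulus at least $C^{-1}\log(b/a)$. See \cite[32.3, 7.5, 10.12]{V2}.
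\end{enumerate}

\section{Preliminary results}

Throughout this section, $f\colon\Om\to\R^n$ is a homeomorphism. The first lemma is a form of Gustin's boxing inequality \cite{Gu}.

\begin{lemma}\label{lem:boxing}
If $U$ is $1$-finely open and $x\in U$, then $\HH_\infty(B(x,r)\setminus U)=o(r^{n-1})$, and $U$ has density $1$ at $x$.
\end{lemma}
\begin{proof}
Let $u\in W^{1,1}(\R^n)$ be at least $1$ near a set $S$. By the coarea formula, some set $F=\{u>t\}$, $0<t<1$, has perimeter at most $\|\nabla u\|_{L^1}$. Since $|F|<\infty$, each $y\in S$ is the center of a ball $B(y,r_y)$, of uniformly bounded radius, exactly half of which lies in $F$. By the relative isoperimetric inequality, the perimeter of $F$ in this ball is at least $C^{-1}r_y^{n-1}$. The $5r$-covering theorem now gives $\HH_\infty(S)\le C\capa_1(S)$, which proves the first claim. The second follows since $|S|\le Cr\HH_\infty(S)$ for $S\subset B(x,r)$.
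\end{proof}

In our theorems, it is not enough that the discarded sets are small in a fixed proportion.

\begin{example}
Write $x=(x',x_n)$ and let $f(x):=(x',\phi(x_n))$, where $\phi$ is strictly increasing and $1$-Lipschitz, with $\phi'=0$ in a set of positive measure. Then $f$ is not quasiconformal. Given $0<\theta<1$ and $x\in\R^n$, let $U:=\{z\colon|z'-x'|\ge\theta|z-x|\}$. For all $r>0$ we have $H_{f,U}(x,r)\le1/\theta$, while
\[
|B(x,r)\setminus U|\le C\theta^{n-1}r^n\quad\text{and}\quad\HH_\infty(B(x,r)\setminus U)\le C\theta^{n-2}r^{n-1}.
\]
\end{example}

\begin{lemma}\label{lem:pointwise}
Suppose that $G$ has density $1$ at $x$ and that $f(z)-f(x)=X(z-x)+o(|z-x|)$ as $G\ni z\to x$, for a matrix $X$. If $H_f^{\ap}(x)<\infty$, then $\|X\|^n\le H_f^{\ap}(x)^{n-1}|\det X|$. If $K_f^{\ap}(x)<\infty$ and $J_f(x)$ exists and is finite, then $\|X\|^n\le K_f^{\ap}(x)^{n-1}J_f(x)$.
\end{lemma}
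\begin{proof}
Let $U$ have density $1$ at $x$, and let $m:=\min_{|e|=1}|Xe|$. For each unit vector $e$, the set $U\cap G$ contains points of the form $x+re+o(r)$, both inside and outside $B(x,r)$. Hence
\[
L_{f,U}(x,r)\ge\|X\|r-o(r),\qquad l_{f,U}(x,r)\le mr+o(r),
\]
and $\diam f(B(x,r)\cap U)\ge2\|X\|r-o(r)$. The first two estimates give $\|X\|\le H_f^{\ap}(x)m$, and we have $m^{n-1}\|X\|\le|\det X|$. The third gives the last claim, since $|B(0,1)|\le2^n$.
\end{proof}

Set functions like the following one appear in Eilenberg's coarea inequality and in \cite{AS}.

\begin{definition}
For $S$ relatively compact in $\Om$, let $w(S):=(\diam S)^{n-1}\diam f(S)$. For any $S\subset\Om$, let $\V(S)$ be the infimum of $\sum_iw(S_i)$ over all countable covers of $S$ by such sets. We call $S$ \emph{tame} if it is the union of a set $N$ with $\V(N)=0$ and countably many sets on each of which $f$ is Lipschitz.
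\end{definition}

Countable unions of tame sets are tame. A relatively compact set of finite $\HH$-measure is $\V$-null, since $f$ is uniformly continuous on it. Hence sets of $\sigma$-finite $\HH$-measure are tame.

\begin{lemma}\label{lem:sobolev}
Suppose that $\Om$ is tame and that $\min\{H_f^{\ap},K_f^{\ap}\}\le h$ a.e., where $h\in L^1_{\loc}(\Om)$. Then $f\in W^{1,1}_{\loc}(\Om;\R^n)$ and $\|\nabla f\|^n\le h^{n-1}J_f$ a.e.
\end{lemma}
\begin{proof}
Write $\Om=N\cup\bigcup_kG_k$, where $\V(N)=0$ and $f$ agrees on $G_k$ with a Lipschitz mapping $g_k$ of $\R^n$. By continuity we can take each $G_k$ to be compact. Let $G_k':=G_k\setminus\bigcup_{i<k}G_i$. Define $v:=\nabla g_k$ on $G_k'$, and $v:=0$ outside $\bigcup_kG_k$.

The area formula gives $\int_S|\det\nabla g_k|\,dx=|f(S)|$ for Borel sets $S\subset G_k$, so $|\det v|\le J_f$ a.e. Lemma \ref{lem:pointwise} applies with $X=\nabla g_k(x)$ at a.e. $x\in G_k$. Thus $\|v\|^n\le h^{n-1}J_f$ a.e., and $v\in L^1_{\loc}$ by H\"older's inequality.

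Fix a coordinate direction. Choose covers $\{S_{k,i}\}_i$ of $N$ with $\sum_iw(S_{k,i})<2^{-k}$. The projection of $S_{k,i}$ onto the orthogonal hyperplane lies in a closed $(n-1)$-dimensional ball $B_{k,i}$ of radius $\diam S_{k,i}$. The function
\[
\sum_k\sum_i\diam f(S_{k,i})\,\chi_{B_{k,i}}
\]
is integrable on the hyperplane, so the inner sums tend to zero a.e. as $k\to\infty$. Hence $\mathcal H^1(f(N\cap\ell))=0$ for a.e. line $\ell$ in the given direction.

Let $u$ be a component of $f$. For a.e. such line and every segment $[a,b]\subset\ell\cap\Om$, the continuity of $u$ gives
\[
|u(b)-u(a)|\le\mathcal H^1(u([a,b]))\le\sum_k\mathcal H^1(u(G_k'\cap[a,b]))\le\int_{[a,b]}\|v\|\,d\mathcal H^1.
\]
Therefore $f\in W^{1,1}_{\loc}$, and $\nabla f=0$ a.e. outside $\bigcup_kG_k$. By the locality of weak gradients, $\nabla f=v$ a.e.
\end{proof}

\begin{lemma}\label{lem:packing}
Let $F$ be relatively compact in $\Om$, and let $r_1>0$ and $M<\infty$. Suppose that for each $x\in F$ there is a nondecreasing function $L_x\colon(0,r_1]\to[0,\infty)$, such that
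\begin{enumerate}
\item[(a)] $|f(x)-f(y)|\le L_x(2d)+L_y(2d)$ whenever $x,y\in F$ and $0<d:=|x-y|\le r_1/2$;
\item[(b)] $\sum_iL_{x_i}(\rho_i)^n\le M$ whenever $x_i\in F$, $0<\rho_i\le r_1$, and $|x_i-x_j|\ge4\max\{\rho_i,\rho_j\}$ for $i\ne j$.
\end{enumerate}
Then $F$ is tame.
\end{lemma}
\begin{proof}
Let $N$ consist of the points $x\in F$ with $\limsup_{r\to0}L_x(r)/r=\infty$. By (a), the set $F\setminus N$ is a countable union of sets on which $f$ is Lipschitz.

Given $\lambda>0$, choose for each $x\in N$ a radius $\rho_x\le r_1$ with $L_x(\rho_x)\ge\lambda\rho_x$. Applying the $5r$-covering theorem to the balls $B(x,4\rho_x)$ and using (b), we get $|N|\le CM\lambda^{-n}$. Thus $|N|=0$.

Let $O\supset N$ be open and $\rho(y):=\min\{\dist(y,\R^n\setminus O),r_1\}/100$. Choose points $y_j\in N$, with $\rho_j:=\rho(y_j)$, such that the balls $B(y_j,\rho_j/5)$ are disjoint and the sets $S_j:=N\cap B(y_j,\rho_j)$ cover $N$. By (a), there are $x_j\in S_j$ with $\diam f(S_j)\le4L_{x_j}(4\rho_j)$.

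If $|x_i-x_j|<16\max\{\rho_i,\rho_j\}$, then $\rho_i$ and $\rho_j$ are comparable, since $\rho$ is $\frac1{100}$-Lipschitz. For each $j$ this happens for at most $C$ indices $i$. So the indices can be divided into $C$ classes, to each of which (b) applies with the radii $4\rho_j$. Consequently
\[
\V(N)\le C\Big(\sum_j\rho_j^n\Big)^{(n-1)/n}\Big(\sum_jL_{x_j}(4\rho_j)^n\Big)^{1/n}\le C|O|^{(n-1)/n}M^{1/n}.
\]
Since $|O|$ can be arbitrarily small, $\V(N)=0$.
\end{proof}

The last lemma will be used for Theorem \ref{thm:ap}.

\begin{lemma}\label{lem:ring}
Let $\overline B(z,b)\subset\Om$, $P\in\R^n$, $0<a<b$, and $0<t<T$. Suppose that the set $\{|f-P|<t\}$ has a point in $B(z,a)$ and a point outside $B(z,b)$.
\begin{enumerate}
\item[(i)] This set meets $S(z,r)$ for all $a\le r<b$.
\item[(ii)] If also $|f-P|>T$ somewhere in $B(z,a)$, and $f$ is $K$-quasiconformal in $O:=B(z,b)\cap\{t<|f-P|<T\}$, then
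\[
\log(b/a)\,(\log(T/t))^{n-1}\le CK.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If (i) fails for some $r$, then $B(P,t)$ meets the open set $f(B(z,r))$ but not its boundary. Thus $B(P,t)\subset f(B(z,r))$, contradicting injectivity.

Since $f$ is open, $|f-P|$ has no local maximum. So in (ii), each sphere $S(z,r)$ with $a<r<b$ meets both $\{|f-P|\le t\}$ and $\{|f-P|\ge T\}$. Every path joining these sets in $B(z,b)$ has a subpath in $O$ whose image crosses the ring with center $P$ and radii $t,T$. Now apply (Q5).
\end{proof}

\section{Proof of Theorem \ref{thm:fine}}

The main task is to show that the sets $\{K_f^{\ap}<\infty\}$ and $\{H_f^{\fine}<\infty\}$ are tame. Once a set $U_x\ni x$ has been chosen, we abbreviate $L_x(r):=L_{f,U_x}(x,r)$ and $l_x(r):=l_{f,U_x}(x,r)$. No measurability of the sets below is needed.

\medskip
\textbf{The volume distortion.}
The set $\{K_f^{\ap}<\infty\}$ is a countable union of sets $F$ of the following kind. There are $K<\infty$ and $r_0\ge\diam F$ such that for each $x\in F$ we have $B(x,10r_0)\subset\Om$, and there is a set $U_x\ni x$ with
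\[
|B(x,r)\setminus U_x|\le4^{-n}|B(x,r)|\quad\text{and}\quad(\diam f(B(x,r)\cap U_x))^n\le K|f(B(x,r))|
\]
for all $0<r\le2r_0$.

We check the hypotheses of Lemma \ref{lem:packing} with $r_1=r_0$. If $x,y\in F$ and $d=|x-y|>0$, then $B(x,d)$ contains a point of $U_x\cap U_y$, because $4^{-n}(1+2^n)<1$. This gives (a). In (b), the balls $B(x_i,2\rho_i)$ are disjoint and lie in a fixed compact subset of $\Om$, and $L_{x_i}(\rho_i)^n\le K|f(B(x_i,2\rho_i))|$. Thus $F$ is tame.

\medskip
\textbf{The linear distortion.}
Fix $H\ge1$ and $r_0>0$. Let $0<\eta<1/2$ be a number depending only on $n$ and $H$, to be chosen in Proposition \ref{prop:contraction}, and put
\[
\delta:=\frac1{2H^2},\qquad\eps:=\frac14\Big(\frac\eta5\Big)^{n-1}.
\]
Let $A$ be the set of points $x$ with $B(x,10r_0)\subset\Om$ for which there is a set $U_x\ni x$ with
\begin{equation}\label{eq:uniform}
\HH_\infty(B(x,r)\setminus U_x)\le\eps r^{n-1}\quad\text{and}\quad L_x(r)\le Hl_x(r)\qquad\text{for }0<r\le5r_0.
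\end{equation}
By Lemma \ref{lem:boxing}, countably many such sets cover $\{H_f^{\fine}<\infty\}$. So it suffices to show that $A$ is tame.

By \eqref{eq:ball content} and the choice of $\eps$, for $x,y\in A$ and $0<s\le r_0$,
\begin{equation}\label{eq:common}
\text{every ball of radius $\eta s$ in }B(x,5s)\cap B(y,5s)\text{ meets }U_x\cap U_y.
\end{equation}
We call $x\in A$ \emph{regular at scale $s$} if $L_x(\eta s)\le\delta L_x(s)$, and \emph{irregular at scale $s$} otherwise.

\begin{lemma}\label{lem:compare}
Let $x,y\in A$ and $0<s\le r_0$, and suppose that $y$ is regular at scale $s$.
\begin{enumerate}
\item[(i)] If $2s\le|x-y|\le4s$, then $\max\{L_x(s),L_y(s)\}\le4H^2|f(x)-f(y)|$.
\item[(ii)] If $|x-y|\le s$, then $|f(x)-f(y)|\le3L_x(2s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Delta:=|f(x)-f(y)|$. In both cases \eqref{eq:common} gives a point $z\in B(y,\eta s)\cap U_x\cap U_y$, and then $|f(z)-f(y)|\le\delta L_y(s)$.

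(i) Since $|z-x|\ge s$, we get
\[
L_x(s)\le H|f(z)-f(x)|\le H\Delta+H\delta L_y(s).
\]
Using a common point in $B(x,\eta s)$ instead, we get $L_y(s)\le H\Delta+HL_x(s)$. As $H^2\delta=1/2$, these inequalities give $L_y(s)\le4H^2\Delta$ and $L_x(s)\le3H\Delta$.

(ii) Take a unit vector $e$ with $\langle e,y-x\rangle\le0$. By \eqref{eq:common} there is $z'\in B(x+\frac32se,\eta s)\cap U_x\cap U_y$. Then $|z'-y|\ge s$, and both $z$ and $z'$ lie in $B(x,2s)$. Hence
\[
L_y(s)\le H|f(z')-f(y)|\le H\big(2L_x(2s)+\delta L_y(s)\big),
\]
and so $L_y(s)\le4HL_x(2s)$. Finally, $\Delta\le L_x(2s)+\delta L_y(s)\le3L_x(2s)$.
\end{proof}

Let $T$ be the set of points of $A$ that are irregular at arbitrarily small dyadic scales.

\medskip
\textbf{The regular points.}
The set $A\setminus T$ is a countable union of sets $F$ such that, for some $r_1\le r_0$, we have $\diam F\le r_1$ and every point of $F$ is regular at all dyadic scales $s\le r_1$. Condition (a) of Lemma \ref{lem:packing} follows from \eqref{eq:common} with $s=d$, applied to the ball $B(x,\eta d)$.

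Let $x_i,\rho_i$ be as in (b). For $i\ne j$, choose a dyadic $s$ with $2s\le|x_i-x_j|<4s$. Then $s>\max\{\rho_i,\rho_j\}$, so Lemma \ref{lem:compare}(i) shows that the balls
\[
B\big(f(x_i),L_{x_i}(\rho_i)/(8H^2)\big)
\]
are disjoint. They lie in a bounded set that does not depend on the family, and (b) follows. This use of disjoint balls in the target is as in \cite{BKR}. Thus $A\setminus T$ is tame.

\medskip
\textbf{The irregular points.}
The following proposition is the core of the proof.

\begin{proposition}\label{prop:contraction}
If $\eta=\eta(n,H)$ is small enough, then every $E\subset T$ with $\diam E\le r_0$ is a countable union of sets $E_k$ with $\sum_kw(E_k)\le\frac12w(E)$.
\end{proposition}
\begin{proof}
Put $R:=\diam E$ and $\Lambda:=\diam f(E)$; we can assume that both are positive. In this proof, $C$ depends only on $n$ and $H$, and not on $\eta$.

For $x\in E$, let $s(x)$ be the largest dyadic scale not exceeding $R$ at which $x$ is irregular, and let $\ell(x):=L_x(s(x))>0$. Put $c:=1/(8H^3)$ and
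\[
E(x):=\{y\in E\colon|f(y)-f(x)|\le c\ell(x)\}.
\]

\emph{Step 1.} We claim that
\begin{equation}\label{eq:small fiber}
\HH_\infty(E(x))\le2^n(\eta s(x))^{n-1}.
\end{equation}
Write $s:=s(x)$ and let $y\in E$. If $|y-x|\ge4s$, choose a dyadic $\sigma$ with $2\sigma\le|y-x|<4\sigma$. Then $s<\sigma\le R$, so $x$ is regular at scale $\sigma$. Lemma \ref{lem:compare}(i), with the roles of the points exchanged, gives
\[
|f(y)-f(x)|\ge\frac{L_x(\sigma)}{4H^2}\ge\frac{\ell(x)}{4H^2}>c\ell(x).
\]
If $y\in U_x$ and $|y-x|\ge\eta s$, then the irregularity at scale $s$ gives
\[
|f(y)-f(x)|\ge\frac{L_x(\eta s)}H>\frac{\delta\ell(x)}H>c\ell(x).
\]
Thus $E(x)\subset B(x,\eta s)\cup(B(x,4s)\setminus U_x)$, and \eqref{eq:small fiber} follows from \eqref{eq:uniform}.

If $c\ell(x)\ge\Lambda$ for some $x\in E$, then $E=E(x)$. By \eqref{eq:small fiber}, $E$ is then a countable union of sets with $\sum_kw(E_k)\le C\eta^{n-1}R^{n-1}\Lambda$, and we are done for small $\eta$. So assume that $c\ell(x)<\Lambda$ for all $x\in E$.

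By the $5r$-covering theorem in the target, there are points $x_i\in E$, with $s_i:=s(x_i)$ and $\ell_i:=\ell(x_i)$, such that the balls $W_i:=B(f(x_i),c\ell_i/5)$ are disjoint and $E=\bigcup_iE(x_i)$. The balls $W_i$ lie in a ball of radius $2\Lambda$, so
\begin{equation}\label{eq:total}
\sum_i\ell_i^n\le C\Lambda^n.
\end{equation}

\emph{Step 2.} We claim that for every $\lambda>0$,
\begin{equation}\label{eq:weak}
\sum_{i\colon s_i\ge\lambda\ell_i}\ell_i^n\le C(R/\lambda)^n.
\end{equation}
Let $I$ be a finite set of indices with $s_i\ge\lambda\ell_i$. Go through $I$ in order of decreasing $s_i$, and select an index $i$ unless $|x_i-x_m|\le s_m/2$ for some previously selected $m$. The balls $B(x_m,s_m/4)$ of the selected indices are disjoint and lie in a ball of radius $2R$. Hence $\sum_ms_m^n\le CR^n$.

For each $i\in I$ there is a selected $m$ with $s_i\le s_m$ and $|x_i-x_m|\le s_m/2$. If $s_i<s_m/2$, then $x_i$ is regular at scale $s_m/2$, and Lemma \ref{lem:compare}(ii) gives $|f(x_i)-f(x_m)|\le3\ell_m$. If $s_i\ge s_m/2$, then by \eqref{eq:common} the ball $B(x_i,\eta s_m/2)$ meets $U_{x_i}\cap U_{x_m}$, so that $|f(x_i)-f(x_m)|\le\ell_i+\ell_m$. Since $\ell_i,\ell_m\le s_m/\lambda$, in both cases
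\[
W_i\subset B(f(x_m),4s_m/\lambda).
\]
The balls $W_i$ are disjoint, so comparing volumes gives $\sum_{i\in I}\ell_i^n\le C\lambda^{-n}\sum_ms_m^n$. This proves \eqref{eq:weak}.

\emph{Step 3.} By \eqref{eq:total} and \eqref{eq:weak},
\begin{align*}
\sum_is_i^{n-1}\ell_i&=(n-1)\int_0^\infty\lambda^{n-2}\sum_{i\colon s_i\ge\lambda\ell_i}\ell_i^n\,d\lambda\\
&\le C\int_0^\infty\lambda^{n-2}\min\{\Lambda^n,(R/\lambda)^n\}\,d\lambda\le CR^{n-1}\Lambda.
\end{align*}
By \eqref{eq:small fiber}, we can write $E(x_i)=\bigcup_kE_{i,k}$ with $\sum_k(\diam E_{i,k})^{n-1}\le C(\eta s_i)^{n-1}$. Also $\diam f(E_{i,k})\le2c\ell_i$. Therefore
\[
\sum_{i,k}w(E_{i,k})\le C\eta^{n-1}\sum_is_i^{n-1}\ell_i\le C\eta^{n-1}w(E).
\]
It remains to choose $\eta$ so that $C\eta^{n-1}\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fine}]
Proposition \ref{prop:contraction} can be applied again to each of the sets $E_k$, and so on. This gives $\V(E)\le2^{-m}w(E)$ for all $m\in\N$, and hence $\V(T)=0$. Thus $A$ is tame, and so is $\{D_f<\infty\}$. The rest of $\Om$ has $\sigma$-finite $\HH$-measure, so $\Om$ is tame.

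Since $q\ge1$, Lemma \ref{lem:sobolev} gives $f\in W^{1,1}_{\loc}$ and $\|\nabla f\|^n\le h^{n-1}J_f$ a.e. For $p<n$ and compact $S\subset\Om$, H\"older's inequality yields
\[
\int_S\|\nabla f\|^p\,dx\le\Big(\int_Sh^q\,dx\Big)^{(n-p)/n}\Big(\int_SJ_f\,dx\Big)^{p/n}<\infty.
\]
If $h$ is locally bounded, then $f\in W^{1,n}_{\loc}$. By (Q1), $f$ is then differentiable a.e., and so $J_f\le|\det\nabla f|$ a.e. If $h$ is a constant, it follows that $f$ is quasiconformal.
\end{proof}

\section{Proof of Theorem \ref{thm:ap}}

The theorem will follow from a uniform estimate, which we prove by compactness.

\begin{proposition}\label{prop:compact}
Given $H,K\ge1$, there is an integer $j=j(n,H,K)\ge2$ with the following property. Let $f\colon B(0,j)\to\R^n$ be a homeomorphism and let $A\subset B(0,j)$. Suppose that $f$ is $K$-quasiconformal in $B(0,j)\setminus\overline A$, and that for each $a\in A$ there is $U_a\subset B(0,j)$ with $|B(0,j)\setminus U_a|\le1/j$ and
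\begin{equation}\label{eq:order}
|f(y)-f(a)|\le H|f(y')-f(a)|\quad\text{whenever }y,y'\in U_a\text{ and }|y-a|\le|y'-a|.
\end{equation}
Then $\max_{S(0,1)}|f-f(0)|\le j\min_{S(0,1)}|f-f(0)|$.
\end{proposition}

\begin{proof}
Suppose that for each $j\ge2$ there is a counterexample $f_j,A_j$. We will show that, after composition with similarities, a subsequence of the $f_j$ converges locally uniformly to an injective mapping. This is a contradiction.

Let $B:=B(0,1)$. The push-forward under $f_j$ of the Lebesgue measure on $B$ has compact support and no atoms. So the infimum of the radii of the balls carrying at least half of it is positive. Scaling this infimum to be $1$ and translating, we can assume that
\begin{equation}\label{eq:normal}
|B\cap\{|f_j|\le2\}|\ge\tfrac12|B|,\qquad|B\cap\{|f_j-P|<\tfrac12\}|<\tfrac12|B|\quad\text{for all }P\in\R^n.
\end{equation}

We pass to a subsequence along which the following two limits exist. First, the push-forwards of the Lebesgue measure under $y\mapsto(y,f_j(y))$ converge locally weakly* to a measure $\gamma$ on $\R^n\times\R^n$. Second, the sets $\Pi_j:=\{(a,f_j(a))\colon a\in A_j\}$ converge in the sense of Kuratowski to a closed, possibly empty set $\Pi$. This means that every point of $\Pi$ is a limit of points of $\Pi_j$, and that every compact set disjoint from $\Pi$ is disjoint from $\Pi_j$ for large $j$.

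Let $G$ be the support of $\gamma$, and let $D$ be its projection onto the first factor. By \eqref{eq:normal}, $G\ne\emptyset$. We record three consequences of the weak* convergence.
\begin{enumerate}
\item[(G1)] If $V$ is an open set meeting $G$, then $\liminf_j|\{y\colon(y,f_j(y))\in V\}|>0$.
\item[(G2)] We have $\gamma(\{z\}\times\R^n)=0$ for all $z$. So each $(z,P)\in G$ is a limit of points $(y,Q)\in G$ with $y\ne z$.
\item[(G3)] If $B'$ is an open ball and $|B'\cap\{|f_j-P|>t\}|\to0$, then $B'\subset D$, and $|Q-P|\le t$ for all $(y,Q)\in G$ with $y\in B'$.
\end{enumerate}

\medskip
\textbf{Step 1: points of $\Pi$.}
Let $(a,P)\in\Pi$ and $(y,Q)\in G$ with $y\ne a$. We claim that
\begin{equation}\label{eq:pivot}
|B(a,r)\cap\{|f_j-P|>t\}|\to0\quad\text{whenever }r<|y-a|\text{ and }t>H|Q-P|.
\end{equation}
Choose $a_j\in A_j$ with $(a_j,f_j(a_j))\to(a,P)$. By (G1), there are $y_j\in U_{a_j}$ with $(y_j,f_j(y_j))\to(y,Q)$. For large $j$, every point of $B(a,r)$ is closer to $a_j$ than $y_j$ is. So \eqref{eq:order} gives $|f_j-P|\le t$ in $B(a,r)\cap U_{a_j}$, and \eqref{eq:pivot} follows.

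\medskip
\textbf{Step 2: gaps in $\Pi$.}
Let $(z,P)\in G$ and $t>0$, and suppose that $\Pi$ contains no point $(z,Q)$ with $t\le|Q-P|\le2t$. We claim that for some $\rho>0$,
\begin{equation}\label{eq:gap}
|f_j-P|\le2t\ \text{ in }B(z,\rho)\quad\text{for all large }j.
\end{equation}
By (G2), there is $(y,Q)\in G$ with $y\ne z$ and $|Q-P|<t$. Choose $0<b<|y-z|$ so small that $\Pi$ is disjoint from the compact set $\overline B(z,b)\times\{Q'\colon t\le|Q'-P|\le2t\}$. For large $j$, the open set $B(z,b)\cap\{t<|f_j-P|<2t\}$ does not meet $A_j$, so $f_j$ is $K$-quasiconformal there.

Fix $\rho<b$ with $\log(b/\rho)(\log2)^{n-1}>CK$, where $C$ is the constant of Lemma \ref{lem:ring}. By (G1), for large $j$ the set $\{|f_j-P|<t\}$ has points in $B(z,\rho)$ and outside $B(z,b)$. Now Lemma \ref{lem:ring}(ii) gives \eqref{eq:gap}.

\medskip
\textbf{Step 3: $G$ is the graph of a continuous mapping $g\colon\R^n\to\R^n$.}
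For every $(z,P)\in G$ and $\tau>0$, there is $\rho>0$ with $|B(z,\rho)\cap\{|f_j-P|>\tau\}|\to0$. Indeed, if $(z,P)\in\Pi$, this follows from (G2) and \eqref{eq:pivot}. Otherwise it follows from Step 2 with a small $t$, since $\Pi$ is closed. By (G3), we conclude that $D$ is open and that $G$ is the graph of a continuous mapping $g\colon D\to\R^n$. Moreover, $f_j\to g$ in measure on compact subsets of $D$.

Suppose that $D\ne\R^n$. Take $y\in D$ and a point $z\in\R^n\setminus D$ nearest to $y$, and put $d:=|z-y|$ and $P:=g(y)$. Since $G$ is closed, $|g(y')|\to\infty$ as $D\ni y'\to z$. If $\Pi$ contained a point with first coordinate $a\in\overline B(z,d/4)$, then \eqref{eq:pivot} and (G3) would give $z\in B(a,|y-a|)\subset D$. So there is no such point.

Fix $y'\in D\cap B(z,d/8)$ and $t>|g(y')-P|$, and let $t'>t$ be arbitrary. For large $j$, the mapping $f_j$ is $K$-quasiconformal in $B(z,d/4)\cap\{|f_j-P|<t'\}$. By (G1), for large $j$ we also have $|f_j-P|<t$ at points near $y$ and near $y'$, and $|f_j-P|>t'$ somewhere in $B(z,d/8)$. Lemma \ref{lem:ring}(ii) gives $(\log2)(\log(t'/t))^{n-1}\le CK$, which is false for large $t'$. Thus $D=\R^n$.

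\medskip
\textbf{Step 4: $g$ is injective.}
By \eqref{eq:pivot} and (G3),
\begin{equation}\label{eq:constant}
\text{if $(a,Q)\in\Pi$ and $g(y)=Q$ with $y\ne a$, then $g\equiv Q$ in $B(a,|y-a|)$.}
\end{equation}
Next suppose that $(z,g(z))\notin\Pi$. By Step 2, we can choose $t$ and $\rho$ such that \eqref{eq:gap} holds with $P=g(z)$, and such that $\Pi$ is disjoint from $\overline B(z,\rho)\times\overline B(P,2t)$. For large $j$, the mappings $f_j$ are then $K$-quasiconformal and uniformly bounded in $B(z,\rho)$. By (Q4) and the convergence in measure,
\begin{equation}\label{eq:local}
\text{$f_j\to g$ uniformly near $z$, and $g$ is constant or injective near $z$.}
\end{equation}

Let $P\in\R^n$ and let $O$ be the interior of $g^{-1}(P)$. If $z\in\partial O$, then either \eqref{eq:constant} or \eqref{eq:local} shows that $g\equiv P$ near $z$, which is absurd. So $O=\emptyset$ or $O=\R^n$, and the latter is excluded by \eqref{eq:normal}. Hence $g$ is not constant in any ball.

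Now suppose that $g(z)=g(y)=P$ with $z\ne y$. By \eqref{eq:constant} we have $(z,P)\notin\Pi$, so $g$ is injective near $z$ by \eqref{eq:local}. Thus there are $0<r<|y-z|$ and $t>0$ such that, for large $j$, the set $\{|f_j-P|<t\}$ does not meet $S(z,r)$. By (G1), this set has points near $z$ and near $y$. This contradicts Lemma \ref{lem:ring}(i).

\medskip
\textbf{Step 5: the convergence is locally uniform.}
Let $z\in\R^n$ and $P:=g(z)$. By the invariance of domain, $\overline B(P,2t)\subset g(\R^n)$ for all small $t>0$. If $(z,Q)\in\Pi$ with $t\le|Q-P|\le2t$, then $Q=g(y)$ for some $y\ne z$, and \eqref{eq:constant} contradicts the injectivity of $g$. So Step 2 applies, and \eqref{eq:gap} holds for all small $t$, with $\rho$ depending on $t$. Since $z$ was arbitrary and $g$ is continuous, $f_j\to g$ locally uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ap}]
Let $Z$ be the relatively closed set of points of $\Om$ that have no neighborhood in which $f$ is quasiconformal. By (Q1) and Lemma \ref{lem:pointwise}, $f$ is $K$-quasiconformal in $\Om\setminus Z$ with $K:=H_0^{n-1}$. It remains to show that $Z=\emptyset$.

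For $k,m\in\N$, let $j_k:=j(n,k,K)$ be given by Proposition \ref{prop:compact}. Let $A_{k,m}$ be the set of points $a\in\Om$ for which there is $U_a\ni a$ with
\[
|B(a,\rho)\setminus U_a|\le j_k^{-1}(2j_k)^{-n}\rho^n\quad\text{and}\quad H_{f,U_a}(a,\rho)\le k\qquad\text{for }0<\rho\le1/m.
\]
These sets, together with countably many compact sets of finite $\HH$-measure, cover $\Om$. If $Z\ne\emptyset$, then by Baire's theorem there is a ball $B_0\subset\Om$ meeting $Z$ such that $Z\cap B_0$ lies in the closure of one of the covering sets.

If this is one of the compact sets, then $f$ is quasiconformal in $B_0$ by (Q3). Suppose that it is $A_{k,m}$. Let $x\in B_0$, and let $r>0$ be so small that $B(x,j_kr)\subset B_0$ and $2j_kr\le1/m$. Then $y\mapsto f(x+ry)$ satisfies the hypotheses of Proposition \ref{prop:compact} with $H=k$ and $A=r^{-1}(A_{k,m}-x)\cap B(0,j_k)$. Hence
\[
\max_{S(x,r)}|f-f(x)|\le j_k\min_{S(x,r)}|f-f(x)|,
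\]
and $f$ is quasiconformal in $B_0$ by (Q2). In both cases this contradicts $Z\cap B_0\ne\emptyset$.
\end{proof}

\end{document}
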